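# The invariance principle for families of nonuniformly hyperbolic maps, without martingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Korepanov, Kosloff and Melbourne proved a weak invariance principle for Birkhoff sums $\sum_j v_n\circ T_n^j$, where $T_n$ is a uniform family of nonuniformly expanding or hyperbolic maps. We give a short proof under the same hypotheses. One summation-by-parts identity and Taylor's formula give one-step recursions for the running maximum, the variance and the characteristic function. No martingale theory or mixing estimate is imported. Separately, we obtain their maximal estimate for the martingale-coboundary decomposition by a telescoping argument.

## 1. Introduction

### 1.1 The theorem

We use the setting of [KKM], which follows Young [Y1, Y2]. Let $T$ be a map of a metric space $(\Lambda,d_\Lambda)$, and let $Y\subset\Lambda$ have an at most countable measurable partition $\alpha$. Let $\tau:Y\to\{1,2,\dots\}$ be constant on each $a\in\alpha$, with $F=T^\tau$ mapping $Y$ to $Y$. Fix $\eta\in(0,1]$ and write $\|v\|_\eta$ for the Hölder norm. There are two cases.

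**(E) Nonuniformly expanding maps.** The space $\Lambda$ is bounded and carries a finite measure $\rho$ with $\rho(Y)>0$. Each $F:a\to Y$ is a nonsingular bijection with inverse Jacobian $\zeta=d\rho/d(\rho\circ F)$. There are constants $\lambda>1$, $C_0$, $C_1$ such that, for $x,y\in a$ and $0\le\ell<\tau(a)$,
$$d_\Lambda(Fx,Fy)\ge\lambda d_\Lambda(x,y),\qquad d_\Lambda(T^\ell x,T^\ell y)\le C_0d_\Lambda(Fx,Fy),$$
$$|\log\zeta(x)-\log\zeta(y)|\le C_1d_\Lambda(Fx,Fy)^\eta .$$

**(H) Nonuniformly hyperbolic maps.** The set $Y$ is partitioned into stable leaves, each $a$ is a union of leaves, and $F$ maps leaves into leaves. An unstable disk $W^u$ meets the leaf of each $y$ in one point $\hat y$. Let $s(y,y')$ be the least $k\ge0$ such that $F^ky,F^ky'$ lie in different elements of $\alpha$. Let $N_j(y)$ count the return times $0,\tau(y),\tau(y)+\tau(Fy),\dots$ that are less than $j$ (see also §6.3). There are constants $\gamma\in(0,1)$, $D_0$, $D_1$ such that, for $j\ge0$,
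$$d_\Lambda(T^jy,T^j\hat y)\le D_0\gamma^j\qquad(y\in Y),\tag{H1}$$
$$d_\Lambda(T^jy,T^jy')\le D_0\gamma^{s(y,y')-N_j(y)}\qquad(y,y'\in W^u).\tag{H2}$$
The space of leaves $\bar Y$ carries the projection $\rho$ of the Riemannian measure on $W^u$. The quotient of $F$ maps each partition element bijectively onto $\bar Y$. On each element, its inverse Jacobian satisfies $|\log\zeta(y)-\log\zeta(y')|\le D_1\gamma^{s(y,y')}$.

Let $\mu_Y$ be the unique $F$-invariant probability that is absolutely continuous in case (E), or has absolutely continuous quotient in case (H). We equip $T$ with the invariant probability proportional to $\sum_{\ell\ge0}T^\ell_*(\mu_Y|_{\{\tau>\ell\}})$.

A sequence $(T_n,\mu_n)$ of such systems is a *uniform family of order $p$* if the constants above, including a bound on the diameter in case (E), are independent of $n$, and
$$\lim_{K\to\infty}\sup_n\int_{\{\tau_n>K\}}\tau_n^p\,d\mu_{Y_n}=0.$$

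**Theorem 1** ([KKM, Theorems 4.5 and 5.7], with the accompanying moment and covariance statements). *Let $(T_n,\mu_n)$ be a uniform family of order $p\ge2$. Let $v_n:\Lambda_n\to\mathbb R^d$ have mean zero, with $\sup_n\|v_n\|_\eta<\infty$. Put*
$$S_{n,k}=\sum_{j=0}^{k-1}v_n\circ T_n^j,\qquad W_n(t)=n^{-1/2}S_{n,[nt]}.$$

1. *$\big|\max_{j\le k}|S_{n,j}|\big|_{2(p-1)}\le C\|v_n\|_\eta\sqrt k$, with $C$ independent of $n$ and $k$.*
2. *The limit $\Sigma_n=\lim_{k\to\infty}k^{-1}\int S_{n,k}S_{n,k}^T\,d\mu_n$ exists, uniformly in $n$, and $(\Sigma_n)$ is bounded.*
3. *$(W_n)$ is tight in $D([0,\infty),\mathbb R^d)$. Its weak limit points are exactly the Brownian motions whose covariance is a limit point of $(\Sigma_n)$. In particular, if $\Sigma_n\to\Sigma$, then $W_n$ converges weakly to Brownian motion with covariance $\Sigma$.*

The maps need not be mixing, and $\Sigma$ may be degenerate.

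### 1.2 Previous proofs and what is new

The proof in [KKM] refines Gordin's martingale method [Go]. To my knowledge it is the simplest published proof of the full statement, and later work such as [KKM2, P] builds on the same estimates. Fleming-Vázquez [F2] treats families through a uniform functional correlation bound. That bound is established for mixing towers with tails $O(k^{-\beta})$, $\beta>2$ [F1], which does not cover $p=2$. For a single stationary sequence, Dedecker and Rio [DR] proved the invariance principle under an $L^1$ projective condition, and Rio [R] proved related moment bounds.

What is new here is the proof. In [KKM] the observable is written as $\phi=m+\chi\circ f-\chi$, where $m$ generates a reverse martingale. A main difficulty is that $\chi$ need not be square integrable. We only integrate $\chi$ against bounded functions, so this difficulty never arises.

| Ingredient in [KKM] | Here |
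|---|---|
| Uniform spectral gap, imported from [KKM1] | One coupling step (Lemma 2) |
| Maximal estimate for the coboundary (Proposition 2.7) | Not needed |
| Secondary decomposition (§3) and uniform integrability of $m_n^2$ | Identity (4), applied to a truncation of $\phi^2+2\phi\chi$ |
| Burkholder's and Rio's inequalities | Recursion for the maximum |
| Martingale array limit theorems, time reversal, separate degenerate case (Appendix A) | Recursions for the maximum and the characteristic function |

Sections 2–5 prove Theorem 1. They use only basic measure theory and standard facts about weak convergence. Section 6 is not needed for Theorem 1. It reproves the decomposition itself, for all $p\ge1$. The applications in [KKM] to homogenization and to the almost sure invariance principle are not revisited.

**Credit for ideas.** The function $\chi$ is the one in [KKM], and we prove all the properties of it that we use. The recursion for the maximum is Garsia's [Ga], and our use of it is close in spirit to [DR, R]. The corrected characteristic function is an instance of the perturbed test function method [PSV]. Contraction by coupling in a modified metric is a known technique; see [KLS]. The reduction from (H) to an expanding tower is Sinai's [S].

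## 2. Summation by parts on a tower

Let $(Y,\nu)$ be a probability space with a pseudometric $d_Y\le1$. Let $F$ preserve $\nu$ and map each element $a$ of a countable partition bijectively onto $Y$. Write $y_a$ for the preimage of $y$ in $a$. Null sets are discarded as usual.

The transfer operator is defined by $\int Pg\cdot G\,d\nu=\int g\cdot G\circ F\,d\nu$. It has the form
$$Pg(y)=\sum_aJ_a(y)g(y_a),\qquad\sum_aJ_a=1,\qquad\int J_a\,d\nu=\nu(a).$$
We assume that, for some $\theta\in(0,1)$ and $B>0$,
$$d_Y(x_a,y_a)\le\theta\, d_Y(x,y),\qquad J_a(x)\le e^{Bd_Y(x,y)}J_a(y).\tag{1}$$

Let $\tau\in L^p(\nu)$, $p\ge1$, take positive integer values and be constant on each $a$. The *tower* is $\Delta=\{(y,\ell):0\le\ell<\tau(y)\}$. The map $f$ raises $\ell$ by one, except that it sends the roof point $(y,\tau(y)-1)$ to $(Fy,0)$. It preserves $\mu=(\nu\times\text{counting})/\int\tau\,d\nu$.

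Unmarked integrals are with respect to $\mu$. Functions on $Y$ are also regarded as functions on $\Delta$ that are constant on columns. Thus $\int\tau^{p-1}\le\int\tau^p\,d\nu$.

For $\phi:\Delta\to\mathbb R$, let $\|\phi\|$ be the least constant such that
$$|\phi|\le\|\phi\|,\qquad|\phi(x_a,\ell)-\phi(y_a,\ell)|\le\|\phi\|\,d_Y(x,y)$$
for all $x,y,a,\ell$. Then $\|\phi\psi\|\le2\|\phi\|\|\psi\|$. In statements about towers, **all constants $C$ and $O(\cdot)$ depend only on $\theta$, $B$, $p$ and an upper bound for $\int\tau^p\,d\nu$.**

**Lemma 2.** *There is $\kappa=\kappa(\theta,B)<1$ such that $\operatorname{Lip}(P^kg)\le C\kappa^k\operatorname{Lip}g$.*

*Proof.* Put $A=B/(1-\theta)$ and $\omega(t)=1-e^{-At}$. Since $\omega(t)$ is comparable to $t$ on $[0,1]$, it suffices to show that $P$ contracts the Lipschitz seminorm for $\omega\circ d_Y$. Suppose that $|g(x)-g(y)|\le\omega(d_Y(x,y))$ for all $x,y$.

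Fix $x,y$ and let $t=d_Y(x,y)$. The probability vectors $(J_a(x))$ and $(J_a(y))$ both dominate $(e^{-Bt}J_a(x))$. On this common part, of mass $e^{-Bt}$, use $|g(x_a)-g(y_a)|\le\omega(\theta t)$. On the remaining mass, use $\sup g-\inf g\le\omega(1)$. This gives
$$|Pg(x)-Pg(y)|\le e^{-Bt}\omega(\theta t)+(1-e^{-Bt})\omega(1)=\omega(t)-e^{-A}\omega((1-\theta)t).$$
By concavity of $\omega$, this is at most $\kappa\,\omega(t)$ with $\kappa=1-(1-\theta)e^{-A}$. ∎

By (1), $J_a\le e^B\nu(a)$, and hence $\operatorname{Lip}J_a\le Be^B\nu(a)$. Suppose that $|g(y_a)|\le b_a$ and $|g(x_a)-g(y_a)|\le b_a\,d_Y(x,y)$ for all $x,y,a$. Summing over branches gives
$$|Pg|_\infty+\operatorname{Lip}Pg\le C\sum_a\nu(a)b_a.\tag{2}$$

**Lemma 3.** *For each $\phi$ with $\int\phi=0$ and $\|\phi\|<\infty$, there is $\chi:\Delta\to\mathbb R$ such that*
$$|\chi|\le C\|\phi\|\tau,\qquad\|\chi1_{\{\tau\le K\}}\|\le CK\|\phi\|\quad(K\ge1).\tag{3}$$
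*If $p\ge2$, then for every bounded measurable $G$,*
$$\int\phi\cdot G\circ f=\int\chi\cdot(G-G\circ f).\tag{4}$$

*Proof.* Let $\Phi(y)=\sum_{\ell<\tau(y)}\phi(y,\ell)$. Then $\int\Phi\,d\nu=0$, and $\operatorname{Lip}P\Phi\le C\|\phi\|$ by (2). A mean zero function on $Y$ is bounded by its Lipschitz constant. So by Lemma 2, the series $h=\sum_{k\ge1}P^k\Phi$ converges, with
$$|h|_\infty+\operatorname{Lip}h\le C\|\phi\|,\qquad P(h+\Phi)=h.$$
Set
$$\chi(y,\ell)=h(y)+\sum_{j<\ell}\phi(y,j).$$
There are at most $\tau(y)$ terms, which gives (3).

If $p\ge2$, then $\chi$ is integrable. Over the column above $y$, the sum of $(\chi+\phi)\,G\circ f-\chi G$ telescopes to
$$(h+\Phi)(y)\,G(Fy,0)-h(y)\,G(y,0).$$
This has $\nu$-integral zero because $P(h+\Phi)=h$. ∎

## 3. Three recursions

Assume $p\ge2$. The tail of $\tau$ enters through the nondecreasing function
$$\delta(\epsilon)=\inf_{K\ge1}\Big\{K\epsilon+\int\tau1_{\{\tau>K\}}\Big\}.$$
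Clearly $\epsilon\le\delta(\epsilon)$, and $\delta(c\epsilon)\le c\,\delta(\epsilon)$ for $c\ge1$. Splitting at $\tau=K$ shows that
$$\int\tau Z\le\delta\Big(\int Z\Big)\qquad\text{whenever }0\le Z\le1.\tag{5}$$

**Proposition 4.** *Let $\int\phi=0$ and $\|\phi\|\le1$. Put*
$$S_n=\sum_{j<n}\phi\circ f^j,\qquad S_n^*=\max_{k\le n}|S_k|,\qquad V=\phi^2+2\phi\chi,\qquad\sigma^2=\int V.$$
*For all $n\ge1$:*

(a) *$|S_n^*|_{2(p-1)}\le C\sqrt n$.*

(b) *$\mu(S_n^*>2R\sqrt n)\le CR^{-2}\delta(R^{-2})$ for $R\ge6$.*

(c) *$\big|n^{-1}\int S_n^2-\sigma^2\big|\le C\delta(n^{-1/2})$, and $0\le\sigma^2\le C$.*

(d) *If $0<\epsilon\le1$ and a measurable $G:\Delta\to\mathbb C$ satisfies $|G|\le1$ and $|G\circ f-G|\le\epsilon$, then*
$$\Big|\int e^{i\epsilon S_n}\,G\circ f^n-e^{-n\epsilon^2\sigma^2/2}\int G\Big|\le C(1+n\epsilon^2)\,\delta(\epsilon).$$

*Proof.* We use throughout that $S_k-S_k\circ f=\phi-\phi\circ f^k$ is bounded by $2$, for every $k$.

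**The maximum.** Let $M_k=\max_{0\le j\le k}S_j$, where $S_0=0$. Then
$$M_{k+1}=(\phi+M_k\circ f)_+,\qquad|M_k-M_k\circ f|\le2.$$
Let $H(x)=(x-b)_+^q$ with $b\ge0$ and $q\ge2$. Its second derivative is nondecreasing; for $q=2$ we take $H''=2\cdot1_{(b,\infty)}$. Since $H(x_+)=H(x)$, Taylor's formula gives
$$H(M_{k+1})\le H(M_k)\circ f+\phi\cdot H'(M_k)\circ f+\tfrac12H''(M_k+3).$$
Integrate, and apply (4) with $G=H'(M_k)$, for which $|G-G\circ f|\le2H''(M_k+3)$. Summing over $k<n$ and using $|\chi|\le C\tau$, we obtain
$$\int H(M_n)\le Cn\int\tau\,H''(M_n+3).\tag{6}$$

Take $b=0$ and $q=2(p-1)$. Since $|\tau|_{L^{q/2}(\mu)}\le C$, Hölder's inequality gives
$$|M_n|_q^q\le Cn\,(|M_n|_q+3)^{q-2}.$$
Hence $|M_n|_q\le C\sqrt n$.

Next take $q=2$ and $b=R\sqrt n\ge6$. By (6), (5) and Chebyshev's inequality,
$$R^2n\,\mu(M_n>2b)\le\int H(M_n)\le Cn\int\tau1_{\{M_n>b/2\}}\le Cn\,\delta(R^{-2}).$$
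Applying both estimates also to $-\phi$ proves (a) and (b).

**The variance.** Square $S_{k+1}=\phi+S_k\circ f$ and apply (4) with $G=S_k$:
$$\int S_{k+1}^2-\int S_k^2=\int\phi^2+2\int\chi\,(\phi-\phi\circ f^k).$$
Thus $\int S_n^2=n\sigma^2-2\int\chi S_n$. Apply (5) to $Z=|S_n|/n$, whose integral is $O(n^{-1/2})$ by (a). This proves the estimate in (c). Letting $n\to\infty$ and using (a) gives $0\le\sigma^2\le C$.

**The characteristic function.** Put
$$G_k=e^{i\epsilon S_k}\,G\circ f^k,\qquad c_k=\int(1+i\epsilon\chi)G_k=\int G_k+O(\epsilon).$$
Then $G_{k+1}=e^{i\epsilon\phi}\,G_k\circ f$ and $|G_k-G_k\circ f|\le3\epsilon$. By definition and by (4), respectively,
$$c_{k+1}=\int(1+i\epsilon\chi)e^{i\epsilon\phi}\,G_k\circ f,\qquad c_k=\int(1+i\epsilon\chi+i\epsilon\phi)\,G_k\circ f.$$
Expanding $e^{i\epsilon\phi}$ and using $\int|\chi|\le C$, we get
$$c_{k+1}-c_k=-\frac{\epsilon^2}2\int V\,G_k\circ f+O(\epsilon^3).\tag{7}$$

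Let $V_K=V1_{\{\tau\le K\}}$. By (3),
$$\|V_K\|\le CK,\qquad\int|V-V_K|\le C\int\tau1_{\{\tau>K\}}.\tag{8}$$
Lemma 3, applied to the observable $V_K-\int V_K$, gives
$$\int V_K\,G_k\circ f=\int V_K\int G_k+O(K\epsilon).$$
Using (8) and optimizing over $K$, we find $\int V\,G_k\circ f=\sigma^2c_k+O(\delta(\epsilon))$. So (7) becomes
$$c_{k+1}=e^{-\epsilon^2\sigma^2/2}c_k+O(\epsilon^2\delta(\epsilon)).$$
Iterating $n$ times proves (d). ∎

## 4. From maps to towers

This step is classical. We include it to keep track of the constants.

**Lemma 5.** *A map of type (E) or (H) has a tower as in §2, with the same distribution of $\tau$, and with the following property. For each mean zero Hölder $v:\Lambda\to\mathbb R$ there is a mean zero $\phi$ with $\|\phi\|\le C\|v\|_\eta$ such that, on a common extension of the two systems that does not depend on $v$,*
$$\sup_k\Big|\sum_{j<k}v\circ T^j-\sum_{j<k}\phi\circ f^j\Big|\le C\|v\|_\eta.$$
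*Here $\theta$, $B$ and $C$ depend only on $\eta$ and the constants in (E) or (H).*

*Proof.* In case (E), take the base $Y$ with $\theta=\lambda^{-\eta}$ and $d_Y=(d_\Lambda/L)^\eta$, where $L$ bounds the diameter. In case (H), take the base $\bar Y$ with $\theta=\gamma^{\eta/2}$ and $d_Y=\theta^s$. In both cases the inverse branches contract by $\theta$, and $\zeta(x_a)\le e^{B_0d_Y(x,y)}\zeta(y_a)$ for a uniform $B_0>0$.

Let $B_1=B_0/(1-\theta)$. The probability densities $g$ with $\operatorname{Lip}\log g\le B_1$ form a closed bounded convex subset of $L^2(\rho)$. This set is preserved by the transfer operator $g\mapsto\sum_a\zeta(y_a)g(y_a)$. Taking a weak limit of Cesàro averages shows that it contains the density $g$ of the invariant measure $\nu$. Hence $J_a(y)=\zeta(y_a)g(y_a)/g(y)$ satisfies (1) with $B=2B_1$.

In case (E), take $\phi(y,\ell)=v(T^\ell y)$. The norm bound follows from the second inequality in (E), and the Birkhoff sums agree.

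In case (H), assume $\|v\|_\eta=1$. The common extension is the tower map $\tilde f$ over the unquotiented $(Y,\mu_Y)$. On it, put
$$r(y,\ell)=(\hat y,\ell),\qquad w_j(y,\ell)=v(T^{\ell+j}y),$$
so that $w_j=w_0\circ\tilde f^j$. By (H1), $|w_j-w_j\circ r|\le C\theta^{2j}$. Thus $u=\sum_{j\ge0}(w_j-w_j\circ r)$ is bounded by $C$. Define
$$\phi=w_0-u+u\circ\tilde f=w_0\circ r+\sum_{j\ge0}e_j,\qquad e_j=w_{j+1}\circ r-w_j\circ r\tilde f.$$
This function is bounded and has mean zero. Its Birkhoff sums differ from those of $w_0$ by at most $2|u|_\infty$.

Since leaves map into leaves, $r\tilde f=r\tilde fr$. Therefore $\phi=\phi\circ r$, so $\phi$ descends to the tower over $\bar Y$. Also $e_j=(w_j-w_j\circ r)\circ\tilde fr=O(\theta^{2j})$.

Finally, let $z=(x_a,\ell)$, $z'=(y_a,\ell)$ and $s=s(x,y)$. Each of the pairs $(rz,rz')$ and $(r\tilde fz,r\tilde fz')$ lies on a single level, above points of $W^u$ with separation time at least $s$. Since $N_{\ell+j}\le j+1$ whenever $\ell<\tau$, (H2) gives $|e_j(z)-e_j(z')|\le C\theta^{2(s-j)}$. It also gives $|w_0(rz)-w_0(rz')|\le C\theta^{2s}$. Hence
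$$|\phi(z)-\phi(z')|\le C\sum_{j\ge0}\min\{\theta^{2j},\theta^{2(s-j)}\}\le C\theta^s.\qquad∎$$

## 5. Proof of Theorem 1

Apply Lemma 5 to each coordinate of $v_n$. The bounded error affects none of the conclusions; in part 2 it contributes $O(k^{-1/2})$, by Proposition 4(a). So we may work with observables $\phi_n$ on towers $(\Delta_n,f_n)$. The constants in Proposition 4 are independent of $n$. Uniform integrability of $\tau_n^2$ gives
$$\delta_*(\epsilon):=\sup_n\delta_n(\epsilon)\to0\qquad(\epsilon\to0).$$

Part 1 is Proposition 4(a). Part 2 follows by polarization from Proposition 4(c), applied to multiples of $\xi\cdot\phi_n$ for $\xi\in\mathbb R^d$.

For part 3, we show that $W_n$ converges to Brownian motion with covariance $\Sigma$ along any subsequence on which $\Sigma_n\to\Sigma$. By the standard criterion [B, Theorems 15.1 and 15.5], it suffices to prove convergence of the finite-dimensional distributions and, for each coordinate and all $L,\beta>0$,
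$$\lim_{\epsilon\to0}\limsup_{n\to\infty}\mathbb P\Big(\sup_{s,t\le L,\ |s-t|\le\epsilon}|W_n(t)-W_n(s)|>3\beta\Big)=0.\tag{9}$$

**Finite-dimensional distributions.** Fix $0=t_0<\dots<t_r$ and $\xi_1,\dots,\xi_r\in\mathbb R^d$. Put $k_j=[nt_j]-[nt_{j-1}]$ and define
$$E_{r+1}=1,\qquad E_j=\exp(in^{-1/2}\xi_j\cdot S_{n,k_j})\;E_{j+1}\circ f_n^{k_j}.$$
Then $\int E_1$ is the joint characteristic function of the increments of $W_n$.

Choose $Q>2\sup_n\sum_j\|\xi_j\cdot\phi_n\|$ and put $\epsilon=Qn^{-1/2}$. Then $|E_j\circ f_n-E_j|\le\epsilon$ for all $j$. Proposition 4(d), with observable $\xi_j\cdot\phi_n/Q$, length $k_j$ and $G=E_{j+1}$, gives
$$\int E_j=\exp\big(-\tfrac12(t_j-t_{j-1})\,\xi_j^T\Sigma_n\xi_j\big)\int E_{j+1}+o(1).$$
Combining these $r$ relations gives the Brownian characteristic function in the limit.

**Proof of (9).** Rescale so that the chosen coordinate of $\phi_n$ has norm at most $1$ for all $n$. Let $N=\lceil n\epsilon\rceil$, so that $N\le2n\epsilon$ for large $n$. Cover $[0,nL]$ by $\lceil L/\epsilon\rceil$ consecutive intervals of length $N$. If $|s-t|\le\epsilon$, then $[ns]$ and $[nt]$ lie in the same or adjacent intervals.

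By stationarity and Proposition 4(b) with $R=\beta/\sqrt{8\epsilon}$, for small $\epsilon$ the probability in (9) is at most
$$\lceil L/\epsilon\rceil\,\mathbb P(S_N^*>\beta\sqrt n)\le C\lceil L/\epsilon\rceil\,\frac{\epsilon}{\beta^2}\,\delta_*(8\epsilon/\beta^2).$$
This tends to $0$ with $\epsilon$, which proves (9).

Since $(\Sigma_n)$ is bounded, every subsequence has a further subsequence on which $\Sigma_n$ converges. Hence $(W_n)$ is relatively compact, so tight, and its limit points are exactly those stated. ∎

## 6. Complements

### 6.1 The martingale-coboundary decomposition

The next theorem, with $K=n^{1/q}$, gives [KKM, Propositions 2.4–2.7]. Vector observables are treated coordinatewise. The point is that although $|\chi|^p$ need not be integrable, its increment along $f$ is.

**Theorem 6.** *Let $p\ge1$, $\int\phi=0$ and $\|\phi\|\le1$. Define $m$ by $\phi=m+\chi\circ f-\chi$. Then $\int|m|^p\le C$, $\int|\chi|^{p-1}\le C$, and $\int m\,G\circ f=0$ for all bounded $G$. Moreover, $X_n=\max_{k\le n}|\chi\circ f^k-\chi|$ satisfies*
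$$|X_n|_p\le C\big(K+n^{1/p}|\tau1_{\{\tau>K\}}|_{L^p(\nu)}\big)\qquad(n,K\ge1),$$
*and $X_n=o(n^{1/p})$ almost everywhere.*

*Proof.* The function $m$ vanishes below the roof. On the roof it equals $m'=\Phi+h-h\circ F$, where $Pm'=0$ and $|m'|\le C\tau$. Together with (3), this gives the first three claims.

Choose a uniform $c$ with $|\chi|,|\chi\circ f|\le c\tau$. Put
$$\Gamma(x)=\operatorname{sgn}(x)(|x|-cK)_+^p,\qquad g=\Gamma(\chi\circ f)-\Gamma(\chi).$$
Then $g=0$ where $\tau\le K$. Below the roof, $|\chi\circ f-\chi|\le1$, so $|g|\le C\tau^{p-1}$. On the roof, $|g|\le C\tau^p$. Summing over columns gives
$$\int|g|\le C\int_{\{\tau>K\}}\tau^p\,d\nu.$$

For real $x,y$ we have $|x-y|\le2cK+2|\Gamma(x)-\Gamma(y)|^{1/p}$. This follows from superadditivity of $t^p$ if the signs agree, and from convexity otherwise. Telescoping therefore yields
$$X_n\le2cK+2\Big(\sum_{j<n}|g|\circ f^j\Big)^{1/p}.$$
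Taking $L^p$ norms proves the estimate. By Birkhoff's theorem, $\int\limsup_nX_n^p/n\le2^p\int|g|$. Letting $K\to\infty$ proves the last claim. ∎

The secondary decomposition of [KKM, §3] follows. Suppose $p\ge2$, and let $m_1,m_2$ come from two such observables. The conditional expectation of $m_1m_2$ given $f$ vanishes below the roof, and equals $P(m_1'm_2')(y)$ at the roof point above $y_a$. By (2) with $b_a=C\tau(a)^2$, its norm is at most $C$. After centring and rescaling, Theorem 6 and Proposition 4 apply to it.

### 6.2 Moments for $1\le p<2$

The recursion for the maximum also gives the bound $|S_n^*|_p\le Cn^{1/p}$ of [KKM, Corollary 2.10]. The case $p=1$ is trivial.

For $1<p<2$, put $G=pM_k^{p-1}$. Since $x_+^{p-1}$ is $(p-1)$-Hölder,
$$M_{k+1}^p\le M_k^p\circ f+\phi\,G\circ f+C,\qquad|G\circ f^j-G|\le Cj^{p-1}.$$
The sum of $\phi\,G\circ f$ over the column above $y$ is therefore $\Phi(y)G(Fy,0)+O(\tau(y)^p)$. Also
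$$\int\Phi(y)G(Fy,0)\,d\nu=\int h(y)\big(G(y,0)-G(Fy,0)\big)\,d\nu=O(1).$$
Thus $\int M_{k+1}^p\le\int M_k^p+C$. Sum over $k<n$ and repeat for $-\phi$.

### 6.3 A remark on (H2)

The wording of (H2) in [KKM] counts all visits of the $T$-orbit to $Y$. Their proof of Proposition 5.4 counts return times, as we have done. The two counts agree for first returns. Theorem 1 remains true with $j$ in place of $N_j$ in (H2), which covers both readings.

Indeed, the proof of Lemma 5 then gives $|\phi|\le C$ and $\|\phi1_{\{\tau\le K\}}\|\le e^{CK}$. Put
$$h_a=\sum_{k\ge1}\Big(P^k(1_a\Phi)-\int_a\Phi\,d\nu\Big).$$
By $J_a\le e^B\nu(a)$, (2) and Lemma 2, the $k$th term is bounded by $C\nu(a)\min\{\tau(a),\kappa^ke^{C\tau(a)}\}$. Hence $|h_a|\le C\nu(a)\tau(a)^2$, and similarly $\operatorname{Lip}h_a\le\nu(a)e^{C\tau(a)}$. So $h=\sum_ah_a$ is still bounded, and both (4) and $|\chi|\le C\tau$ persist.

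The Lipschitz bounds were used in §3 only for (8). There we now take
$$V_K=\Big(V-2\phi\sum_{\tau(a)>K}h_a\Big)1_{\{\tau\le K\}}.$$
This satisfies (8) with $e^{CK}$ in place of $CK$. Replacing $K\epsilon$ by $e^{CK}\epsilon$ in the definition of $\delta$ leaves the rest of the proof unchanged.
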